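\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Normal structure and URED norms]{Normal structure and URED norms in spaces $C(K)$, $C^\ast$-algebras and Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a compact space $K$ carries no strictly positive measure, then $C(K)$ contains an asymptotically isometric copy of $c_0$, and so fails weak normal structure, in every equivalent norm. The same holds for $C^\ast$-algebras with no faithful state. We also characterize the Banach lattices and the $\mathcal{L}_\infty$-spaces that have an equivalent norm uniformly rotund in every direction (URED).
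\end{abstract}

\maketitle

\section{Introduction}

Geometric properties that are far apart for a fixed norm may become equivalent once we are allowed to renorm the space. A simple way to improve the norm of a Banach space $X$ is to take a one-to-one operator $U$ from $X$ into a Hilbert space and to put $N(x)^2=\|x\|^2+\|Ux\|^2$. By the parallelogram law,
\begin{equation}\label{transfer}
N(x)^2\leq \frac{N(x+z)^2+N(x-z)^2}{2}-\|Uz\|^2 .
\end{equation}
For $X=C(K)$ one can use the formal inclusion into $L_2(\mu)$, provided that $\mu$ is a strictly positive measure on $K$, that is, a finite Borel measure that is positive on all nonempty open sets. Avil\'es and Troyanski \cite{AT} proved that, when no such measure exists, $C(K)$ has no equivalent norm that is uniformly rotund in every direction. This strengthened a theorem of Rycht\'a\v{r} \cite{Rychtar} on pointwise uniformly rotund norms. We will see that much weaker properties of the norm already produce the measure, and that commutativity plays no role.

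Throughout, compact spaces are Hausdorff, operators are bounded, and $B_X$ is the closed unit ball of $X$. Banach spaces and operators are real. In particular, a complex $C^\ast$-algebra is viewed as a real Banach space.

\begin{defn}
Let $N$ be the norm of a Banach space $X$.
\begin{enumerate}
\item[(i)] For $N(z)\leq 1$ put
$$\delta_N(z)=\inf\{1-N(x) : N(x+z)\leq 1,\ N(x-z)\leq 1\}.$$
The norm is \emph{uniformly rotund in every direction} (URED) if $\delta_N(z)>0$ whenever $0<N(z)\leq 1$. See \cite{DJS,DGZ} for equivalent formulations.
\item[(ii)] The norm has \emph{normal structure} if every bounded convex set $C$ with more than one point contains a point $x$ with $\sup_{y\in C}N(x-y)<\operatorname{diam}C$. It has \emph{weak normal structure} if this is required only for weakly compact $C$.
\item[(iii)] A sequence $(y_n)$ spans an \emph{asymptotically isometric copy of $c_0$} if there are $\varepsilon_n\in(0,1)$ with $\varepsilon_n\to 0$ such that, for all $(t_n)\in c_0$,
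$$\sup_n(1-\varepsilon_n)|t_n|\leq N\Big(\sum_n t_ny_n\Big)\leq \sup_n|t_n|.$$
\end{enumerate}
\end{defn}

Our main result is the following one, in which $(1)\Leftrightarrow(2)$ is the theorem of \cite{AT}.

\begin{thm}\label{main}
The following conditions on a compact space $K$ are equivalent:
\begin{enumerate}
\item $K$ carries a strictly positive measure.
\item $C(K)$ has an equivalent URED norm.
\item $C(K)$ has an equivalent norm with normal structure.
\item $C(K)$ has an equivalent norm with weak normal structure.
\item $C(K)$ has an equivalent norm in which it contains no asymptotically isometric copy of $c_0$.
\end{enumerate}
\end{thm}

Apart from \cite{AT}, the closest results concern $c_0(\Gamma)$ with $\Gamma$ uncountable. This space has no renorming with normal structure, by work of Landes \cite{Landes1,Landes2}. Dowling, Lennard and Turett \cite{DLT1,DLT2} showed that all its renormings contain asymptotically isometric copies of $c_0$. These facts settle the case when $K$ fails the countable chain condition. They give nothing for the remaining compacta, such as Gaifman's example \cite{Gaifman} without a strictly positive measure, since then $C(K)$ does not contain $c_0(\omega_1)$ \cite{Rosenthal}. It is also shown in \cite{DLT1,DLT2} that an asymptotically isometric copy of $c_0$ yields a nonexpansive self-map of a closed bounded convex set with no fixed point. So, if (1) fails, no renorming of $C(K)$ has the fixed point property.

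In (5) one can use neither isometric nor almost isometric copies. Indeed, $c_0(\Gamma)$ always has an equivalent rotund norm \cite{DGZ}, while every renorming of an infinite-dimensional $C(K)$ contains $c_0$ almost isometrically \cite{James}.

Theorem~\ref{main} is a particular case of a more general statement. Recall that $e>0$ is a weak unit of a Banach lattice if $x\wedge e\neq0$ for all $x>0$, and that a functional $f$ is strictly positive if $f(x)>0$ for all $x>0$.

\begin{thm}\label{general}
Consider conditions (2)--(5) for a nonzero Banach space $X$ in place of $C(K)$.
\begin{enumerate}
\item[(a)] If $X$ is a $C^\ast$-algebra, each of them holds if and only if $X$ has a faithful state.
\item[(b)] If $X$ is isomorphic to a complemented subspace of a $C^\ast$-algebra, each of them holds if and only if there is a one-to-one operator from $X$ into a Hilbert space.
\item[(c)] If $X$ is a Banach lattice with a weak unit, each of them holds if and only if $X$ has a strictly positive functional.
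\end{enumerate}
\end{thm}

It is natural to ask what happens in the two classical families that contain the spaces $C(K)$: all Banach lattices, and all $\mathcal{L}_\infty$-spaces. We characterize URED renormability in both. Let us say that a lattice norm is \emph{uniformly monotone in every direction} (UMED) if, for all $z>0$ and $R>0$,
$$\inf\{\|x+z\|-\|x\| : x\geq0,\ \|x\|\leq R\}>0.$$

\begin{thm}\label{lattices}
The following conditions on a Banach lattice $X$ are equivalent:
\begin{enumerate}
\item $X$ has an equivalent URED norm.
\item $X$ has an equivalent UMED lattice norm.
\item $X$ has an equivalent URED lattice norm.
\end{enumerate}
\end{thm}

The norm of $L_1(\mu)$ is obviously UMED, so this contains the known URED renorming of that space \cite{KT83,Kutzarova}. URED lattice norms in the presence of a weak unit were studied by Kutzarova and Troyanski \cite{KT83}, and we claim no novelty in that setting. The point here is that the initial norm may ignore the order and that no unit is needed. A related monotonicity property appears in \cite{KP}.

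\begin{thm}\label{Linfty}
Let $X$ be an $\mathcal{L}_\infty$-space or, more generally, a Banach space whose bidual is isomorphic to a complemented subspace of a $C^\ast$-algebra. Then $X$ has an equivalent URED norm if and only if there is a one-to-one operator from $X$ into a Hilbert space.
\end{thm}

The full equivalence of Theorem~\ref{general} extends to neither family. For lattices, this is shown by the reflexive space of \cite{KT82}, which has an uncountable unconditional basis and no URED renorming. For $\mathcal{L}_\infty$-spaces we have the following example.

\begin{thm}\label{example}
There is a Banach space $X$, whose dual is isometric to an $L_1$-space, that has an equivalent norm with normal structure but no equivalent URED norm. Moreover, $X$ has a uniformly rotund subspace $E$ such that $X/E$ has an equivalent URED norm.
\end{thm}

Thus URED renormability is not a three-space property, in contrast with locally uniformly rotund renormability \cite{GTWZ}.

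Let us dispose now of the easy implications, all of which are known. By \eqref{transfer}, a one-to-one operator into a Hilbert space gives a URED norm. A strictly positive measure provides such an operator, and so does a faithful state $\varphi$, through the norm $\varphi(a^\ast a)^{1/2}$. If $f$ is a strictly positive functional on a Banach lattice, then $\|x\|+f(|x|)$ is a UMED norm and Theorem~\ref{lattices} applies.

The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$ of Theorem~\ref{main} hold in every Banach space. If $x\neq y$ lie in a convex set $C$ of diameter $d$, then
$$N\Big(w-\frac{x+y}{2}\Big)\leq d\Big(1-\delta_N\Big(\frac{x-y}{2d}\Big)\Big)\quad\text{for all } w\in C,$$
which gives the first one. The second is trivial. For the third, let $(y_n)$ span an asymptotically isometric copy of $c_0$. It is weakly null, so its closed convex hull $C$ is weakly compact. The diameter of $C$ is at most $1$, and $\lim_nN(y-y_n)=1$ for every finite convex combination $y$ of the sequence, hence for every $y\in C$.

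The remaining implications of Theorems~\ref{main} and~\ref{general} are proved in Section~2. Section~3 deals with Theorem~\ref{lattices}, and Section~4 with Theorems~\ref{Linfty} and~\ref{example}. The martingales and intersection numbers of \cite{AT} will not be needed. Our measures and states come from weak$^\ast$ limits of norming functionals.

\section{Operators on $C^\ast$-algebras}

We regard a $C^\ast$-algebra $A$ as acting on the Hilbert space $H$ of its universal representation, and $1$ denotes the identity of $H$. By the polar decomposition of functionals \cite[Chapter III]{Takesaki}, every real-linear functional $\lambda$ on $A$ with $\|\lambda\|\leq1$ can be written as
\begin{equation}\label{vector}
\lambda(a)=\re\langle a\xi,\eta\rangle,\qquad \xi,\eta\in B_H.
\end{equation}
Positive functionals on $A$ are understood to be complex-linear. For such a functional $\varphi$ let
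$$A_\varphi=\{a\in A : \varphi(a^\ast a)=\varphi(aa^\ast)=0\}.$$
This is the intersection of a closed left ideal with its adjoint, so it is a $C^\ast$-subalgebra. For $h\geq0$ we have $h\in A_\varphi$ if and only if $h^{1/2}\in A_\varphi$, that is, if and only if $\varphi(h)=0$. The seminorm $\varphi(a^\ast a+aa^\ast)^{1/2}$ is Hilbertian, so there is an operator $U_\varphi$ from $A$ into a Hilbert space whose kernel is $A_\varphi$. Finally, if $\varphi=\sum_n s_n\varphi_n$ with all $s_n>0$, then $A_\varphi=\bigcap_nA_{\varphi_n}$.

For the application to lattices, we have to keep track of the set where our functionals lie.

\begin{defn}
Let $T:A\to Y$ be an operator into a Banach space. A weak$^\ast$ compact convex set $W$ of positive functionals on $A$ \emph{controls} $T$ if for every $u\in B_A$ there is $\rho\in W$ such that
\begin{equation}\label{control}
\|T((1-h)u(1-h))\|\geq\|Tu\|-2\rho(h)^{1/2}\quad\text{for all } h\in A,\ 0\leq h\leq1.
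\end{equation}
\end{defn}

\begin{lem}\label{controls}
If $\|T\|\leq1$, the set of all positive functionals of norm at most $2$ controls $T$.
\end{lem}

\begin{proof}
Take $y^\ast\in B_{Y^\ast}$ with $y^\ast(Tu)=\|Tu\|$, write $\lambda=y^\ast\circ T$ as in \eqref{vector}, and let $\rho(a)=\langle a\xi,\xi\rangle+\langle a\eta,\eta\rangle$. Since $u-(1-h)u(1-h)=hu+(1-h)uh$ and $h^2\leq h$,
\[
|\lambda(u-(1-h)u(1-h))|\leq\|h\eta\|+\|h\xi\|\leq2\rho(h)^{1/2}.\qedhere
\]
\end{proof}

We will use two elementary facts.

\begin{lem}\label{orthogonal}
If $x,y\in A$, $\|x^\ast y\|\leq\varepsilon$ and $\|xy^\ast\|\leq\varepsilon$, then
$$\|x+y\|^2\leq\max(\|x\|,\|y\|)^2+3\varepsilon.$$
\end{lem}

\begin{proof}
We have $\|x+y\|^2\leq\|x^\ast x+y^\ast y\|+2\varepsilon$. If $c$ is the column with entries $x$ and $y$, then
\[
\|x^\ast x+y^\ast y\|=\|c^\ast c\|=\|cc^\ast\|=\left\|\begin{pmatrix}xx^\ast&xy^\ast\\ yx^\ast&yy^\ast\end{pmatrix}\right\|\leq\max(\|x\|,\|y\|)^2+\varepsilon.\qedhere
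\]
\end{proof}

\begin{lem}\label{recognize}
Suppose that $\|\sum_kt_ky_k\|\leq\max_k|t_k|$ for all finitely supported $(t_k)$, and that $\|y_n\|\geq1-\theta_n$, where $0<\theta_n\leq1/4$ and $\theta_n\to0$. Then $(y_n)$ spans an asymptotically isometric copy of $c_0$.
\end{lem}

\begin{proof}
The upper estimate extends to all $(t_k)\in c_0$. Let $y=\sum_kt_ky_k$ and $M=\max_k|t_k|$. Fix $n$, let $s=\pm1$ be such that $t_n=s|t_n|$, and put $y'=sMy_n-\sum_{k\neq n}t_ky_k$. Then $\|y'\|\leq M$ and $y+y'=s(|t_n|+M)y_n$, so
$$\|y\|\geq|t_n|-\theta_n(|t_n|+M).$$
This gives $\|y\|\geq(1-3\theta_n)|t_n|$ when $|t_n|\geq M/2$. At an index where the maximum is attained it gives $\|y\|\geq M/2$, which takes care of the other values of $n$.
\end{proof}

The next result is the core of the paper. It may be compared with the theorem of Pe{\l}czy\'nski \cite{Pelczynski} for $C(K)$, and of Pfitzner \cite{Pfitzner} for $C^\ast$-algebras, that an operator either is weakly compact or fixes a copy of $c_0$. The proof begins with a stabilization argument of the kind used in \cite{James,DLT1,DLT2}.

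\begin{thm}\label{dichotomy}
Suppose that $W$ controls $T:A\to Y$. Then either $T$ vanishes on $A_\varphi$ for some $\varphi\in W$, or $Y$ contains an asymptotically isometric copy of $c_0$.
\end{thm}

\begin{proof}
Let
$$d=\inf\{\|T|_{A_\varphi}\| : \varphi\in W\}.$$
If $(\varphi_n)_{n\geq1}$ is a minimizing sequence, then $\varphi_0=\sum_{n\geq1}2^{-n}\varphi_n$ belongs to $W$ and the infimum is attained at $\varphi_0$. If $d=0$ we are done, so assume that $d>0$.

Preorder $W\times\mathbb{N}$ by declaring $(\varphi,n)\leq(\varphi',n')$ when $A_{\varphi'}\subset A_\varphi$ and $n\leq n'$. This set is directed because $W$ is convex. For each $\alpha=(\varphi,n)$ choose $u_\alpha\in A_\varphi$ with $\|u_\alpha\|\leq1$ and $\|Tu_\alpha\|>d-1/n$, and choose $\rho_\alpha\in W$ satisfying \eqref{control} for $u_\alpha$. Let $\nu\in W$ be a weak$^\ast$ cluster point of the net $(\rho_\alpha)$, and put
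$$\psi=\frac{\varphi_0+\nu}{2},\qquad D=A_\psi=A_{\varphi_0}\cap A_\nu .$$
Then $\|T|_D\|=d$. We claim that
\begin{equation}\label{claim}
\sup_{u\in B_D}\|T((1-h)u(1-h))\|\geq d\quad\text{for all } h\in D,\ 0\leq h\leq1.
\end{equation}
Indeed, $\nu(h)=0$, so for every $n$ there is $\alpha\geq(\psi,n)$ with $\rho_\alpha(h)<n^{-2}$. Then $u_\alpha\in B_D$, and \eqref{control} gives $\|T((1-h)u_\alpha(1-h))\|>d-3/n$.

Let $r_n=1-2^{-n-2}$. We construct inductively $b_1,b_2,\ldots\in D$ such that
\begin{equation}\label{induction}
\|Tb_n\|\geq r_n^2d,\qquad\Big\|\sum_{k\leq n}t_kb_k\Big\|\leq r_{n+1}\ \text{ whenever all } |t_k|\leq1.
\end{equation}
Suppose that $b_k$ has been chosen for $k<n$. The set $Z=\{\sum_{k<n}t_kb_k : |t_k|\leq1\}$, which is $\{0\}$ for $n=1$, is a compact subset of $r_nB_D$. Let $\varepsilon=(r_{n+1}^2-r_n^2)/3$. Using an approximate unit of $D$, find $h\in D$ with $0\leq h\leq1$ such that
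$$\|(1-h)x\|\leq\varepsilon,\qquad\|x(1-h)\|\leq\varepsilon\qquad\text{for all } x\in Z.$$
By \eqref{claim} there is $u\in B_D$ for which $b_n=r_n(1-h)u(1-h)$ satisfies $\|Tb_n\|\geq r_n^2d$. Notice that $b_n\in D$, because $D$ is an algebra. For $x\in Z$ and $|t|\leq1$ we have $\|x^\ast tb_n\|\leq\varepsilon$ and $\|x(tb_n)^\ast\|\leq\varepsilon$. So Lemma~\ref{orthogonal} gives $\|x+tb_n\|^2\leq r_n^2+3\varepsilon=r_{n+1}^2$, and the induction is complete.

Put $y_n=Tb_n/d$. From \eqref{induction} and $\|T|_D\|=d$ we get $\|\sum_kt_ky_k\|\leq\max_k|t_k|$ and $\|y_n\|\geq r_n^2\geq1-2^{-n-1}$. Lemma~\ref{recognize} finishes the proof.
\end{proof}

We can now complete the proofs of Theorems~\ref{main} and~\ref{general}. Let $N$ be an equivalent norm on $X$ such that $Y=(X,N)$ contains no asymptotically isometric copy of $c_0$. Multiplying $N$ by a constant, we suppose that $N\leq\|\cdot\|$.

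In case (a), apply Lemma~\ref{controls} and Theorem~\ref{dichotomy} to the identity from $A=X$ to $Y$. We get $\varphi$ with $A_\varphi=\{0\}$, and $\varphi/\|\varphi\|$ is a faithful state.

In case (b), there are operators $J:X\to A$ and $T:A\to Y$ with $TJx=x$ for all $x$, and we can rescale them so that $\|T\|\leq1$. As before, $T$ vanishes on some $A_\varphi$. Hence $U_\varphi J$ is one-to-one.

In case (c), let $e$ be a weak unit with $\|e\|=1$. By Kakutani's theorem \cite[Section 1.b]{LT}, there are a compact space $L$ and a vector lattice isomorphism $J$ from $C(L)$ onto the order ideal generated by $e$, with $J1=e$. Let $A=C(L,\mathbb{C})$, define $T:A\to Y$ by $Tu=J(\re u)$, and let $W$ consist of the complex-linear extensions of the functionals $f\circ J$ with $f\in B_{X^\ast}$, $f\geq0$. This set is convex and weak$^\ast$ compact. To see that it controls $T$, fix $u\in B_A$, take $g\in B_{Y^\ast}\subset B_{X^\ast}$ with $g(Tu)=N(Tu)$, and let $\rho=|g|\circ J$. For $0\leq h\leq1$ we have $|Tu-T((1-h)^2u)|\leq2Jh$ and $\rho(h)\leq1$, so
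$$N(T((1-h)^2u))\geq g(Tu)-2\rho(h)\geq N(Tu)-2\rho(h)^{1/2}.$$
By Theorem~\ref{dichotomy}, there is a positive $f\in X^\ast$ such that $T$ vanishes on $A_{f\circ J}$. Suppose that $x\geq0$ and $f(x)=0$, and write $x\wedge e=Jh$ with $h\geq0$. Then $f(Jh)=0$, so $h\in A_{f\circ J}$ and $x\wedge e=Th=0$. Hence $x=0$, and $f$ is strictly positive.

For $X=C(K)$ such a functional is given by a strictly positive measure. This proves $(5)\Rightarrow(1)$ in Theorem~\ref{main}.

\section{Monotone norms in URED lattices}

Theorem~\ref{lattices} follows from the two propositions of this section, since its implication $(3)\Rightarrow(1)$ is trivial.

\begin{prop}
If $N$ is an equivalent URED norm on a Banach lattice $X$, then $\|x\|_N=\sup\{N(y) : |y|\leq|x|\}$ is an equivalent UMED lattice norm.
\end{prop}

\begin{proof}
The triangle inequality follows from the Riesz decomposition property, and then it is clear that we have an equivalent lattice norm. Fix $z>0$ and $R>0$, and put $R'=R+\|z\|_N$. Let $x\geq0$ with $\|x\|_N\leq R$, and let $r=\|x+z\|_N$, so that $\|z\|_N\leq r\leq R'$. If $|y|\leq x$, then $N(y\pm z)\leq r$. By convexity $N(y/r\pm z/R')\leq1$, and therefore $N(y)\leq r(1-\delta_N(z/R'))$. Taking the supremum over $y$,
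\[
\|x+z\|_N-\|x\|_N\geq r\,\delta_N(z/R')\geq\|z\|_N\,\delta_N(z/R')>0.\qedhere
\]
\end{proof}

For the converse we first work with one vector at a time. A real function $q$ will be called \emph{solid} if $q(x)\leq q(y)$ whenever $|x|\leq|y|$. We write
$$\Delta_zq(x)=\frac{q(x+z)+q(x-z)}{2}-q(x).$$

\begin{lem}\label{oneband}
Suppose that the norm of the Banach lattice $X$ is UMED, and let $e>0$ with $\|e\|=1$. There is a solid convex function $q$ on $X$ such that $0\leq q(x)\leq\|x\|+1$ for all $x$, and
$$\inf\{\Delta_zq(x) : \|x\|\leq2\}>0\quad\text{whenever } |z|\wedge e\neq0.$$
\end{lem}

\begin{proof}
Take a positive functional $f$ with $\|f\|=f(e)=1$. If $0<w\leq e$, then $f(w)=1-f(e-w)\geq\|e\|-\|e-w\|>0$. By Kakutani's representation of abstract $L_1$-spaces \cite[Section 1.b]{LT}, there is a lattice homomorphism $J:X\to L_1(\mu)$ with $\|Jx\|_1=f(|x|)$. Define
$$q(x)=\int\sqrt{(Jx)^2+(Je)^2}\,d\mu .$$
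Only the last assertion needs a proof. If $|z|\wedge e\neq0$, then $|Jz|\wedge Je\neq0$. So there are $c\in(0,1)$ and a set $S$ of finite positive measure on which both $|Jz|$ and $Je$ take values in $[c,1/c]$. The continuous function
$$\frac{\sqrt{(s+t)^2+v^2}+\sqrt{(s-t)^2+v^2}}{2}-\sqrt{s^2+v^2}$$
is nonnegative, and it is positive when $tv\neq0$. Let $\tau>0$ be its minimum for $|s|\leq4/\mu(S)$ and $|t|,v\in[c,1/c]$. If $\|x\|\leq2$, Chebyshev's inequality shows that $|Jx|\leq4/\mu(S)$ on a subset of $S$ of measure at least $\mu(S)/2$. Hence $\Delta_zq(x)\geq\tau\mu(S)/2$.
\end{proof}

There may be uncountably many of these functions to put together, so we cannot add them up. We take instead a supremum over finite sets, with a small penalty for each element used.

\begin{prop}
A Banach lattice $X$ whose norm is UMED has an equivalent URED lattice norm.
\end{prop}

\begin{proof}
Let $(e_\gamma)_{\gamma\in\Gamma}$ be a maximal family of pairwise disjoint positive vectors of norm one, and let $q_\gamma$ be given by Lemma~\ref{oneband} for $e_\gamma$. For a finite, possibly empty, set $F\subset\Gamma$ put
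$$e_F=\sum_{\gamma\in F}e_\gamma,\qquad\|x\|_F=\sup_n\big\||x|\wedge ne_F\big\|.$$
This is a solid seminorm and $\|x\|_F\leq\|x\|$. For $x\in4B_X$ and $k\geq1$ define
$$\phi_{k,F}(x)=\|x\|_F+\frac1k\sum_{\gamma\in F}(q_\gamma(x)-5),\qquad\phi_k=\sup_F\phi_{k,F},\qquad\phi=\sum_{k=1}^\infty2^{-k}\phi_k.$$
On $4B_X$ we have $-5\leq q_\gamma-5\leq0$ and $\phi_{k,\emptyset}=0$. So $\phi_k$ and $\phi$ are solid convex functions lying between $0$ and $\|\cdot\|$. In particular, they are continuous in the interior of $4B_X$. Let $\Psi(x)=\|x\|+\phi(x)$ and
$$C=\{x\in4B_X : \Psi(x)\leq2\}.$$
Then $B_X\subset C\subset2B_X$, and $C$ is closed, convex and solid. It is therefore the unit ball of an equivalent lattice norm $N$.

Fix $z$ with $0<N(z)\leq1$. By maximality, there is $\gamma$ such that $w=|z|\wedge e_\gamma\neq0$. The numbers
$$m=\inf\{\|y+w\|-\|y\| : y\geq0,\ \|y\|\leq2\},\qquad\beta=\inf\{\Delta_zq_\gamma(x) : \|x\|\leq2\}$$
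are positive. Fix $k\geq10/m$. Let $x$ be such that $x\pm z\in C$, so that $\|x\|\leq2$. We claim that
\begin{equation}\label{gain}
\Delta_z\phi_k(x)\geq\min(\beta/k,m/2).
\end{equation}
Take a finite set $F\subset\Gamma$. If $\gamma\in F$, then, all summands of $\phi_{k,F}$ being convex,
$$\frac{\phi_{k,F}(x+z)+\phi_{k,F}(x-z)}{2}\geq\phi_{k,F}(x)+\frac{\beta}{k}.$$
If $\gamma\notin F$, let $G=F\cup\{\gamma\}$. For every $n\geq1$, the vectors $|x|\wedge ne_F$ and $w$ are disjoint and both lie below $(|x|\vee|z|)\wedge ne_G$, so their sum does too. Since $|x+z|+|x-z|=2(|x|\vee|z|)$, we obtain
$$\frac{\|x+z\|_G+\|x-z\|_G}{2}\geq\big\||x|\vee|z|\big\|_G\geq\sup_n\big\|(|x|\wedge ne_F)+w\big\|\geq\|x\|_F+m.$$
Consequently,
$$\frac{\phi_{k,G}(x+z)+\phi_{k,G}(x-z)}{2}\geq\phi_{k,F}(x)+m-\frac5k\geq\phi_{k,F}(x)+\frac m2.$$
In both cases the left-hand side is at most $(\phi_k(x+z)+\phi_k(x-z))/2$. Taking the supremum over $F$ proves \eqref{gain}.

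Put $\kappa=2^{-k}\min(\beta/k,m/2)$, which does not depend on $x$. By \eqref{gain} and convexity, $0\leq\Psi(x)\leq2-\kappa$. Also $\Psi(2x)\leq8$. With $s=\kappa/8\leq1$ we get
$$\Psi((1+s)x)\leq(1-s)\Psi(x)+s\Psi(2x)\leq2.$$
Thus $N(x)\leq1/(1+s)$, and $\delta_N(z)\geq s/(1+s)>0$.
\end{proof}

\section{URED norms in $\mathcal{L}_\infty$-spaces}

We use two results from \cite{LR}. The first is that the bidual of an $\mathcal{L}_\infty$-space is injective. It is therefore complemented in some $\ell_\infty(\Gamma)$, and hence in the $C^\ast$-algebra $\ell_\infty(\Gamma,\mathbb{C})$. The second is the principle of local reflexivity, which enters in the following lemma.

\begin{lem}\label{bidual}
Let $N$ be the norm of $X$ and $N^{\ast\ast}$ the norm of $X^{\ast\ast}$. Then $\delta_{N^{\ast\ast}}(z)\geq\delta_N(z/2)$ for all $z\in X$ with $N(z)\leq1$.
\end{lem}

\begin{proof}
Suppose that $N^{\ast\ast}(v\pm z)\leq1$ and $0<\varepsilon<1$. Local reflexivity gives an operator $R$ from the span of $v$ and $z$ into $X$ such that $Rz=z$ and $\|R\|,\|R^{-1}\|\leq1+\varepsilon$. The vector $x=Rv/(1+\varepsilon)$ satisfies $N(x\pm z/(1+\varepsilon))\leq1$, hence $N(x\pm z/2)\leq1$. So $N^{\ast\ast}(v)\leq(1+\varepsilon)^2(1-\delta_N(z/2))$, and we let $\varepsilon\to0$.
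\end{proof}

The next estimate bounds the moduli in all directions by a single functional. The idea of perturbing vectors at which an operator almost attains its norm is borrowed from Pisier's factorization theorems \cite{Pisier}. As usual, $|z|=(z^\ast z)^{1/2}$.

\begin{prop}\label{domination}
Let $A$ be a $C^\ast$-algebra and $T:A\to(Y,N)$ an operator of norm one. There is a positive functional $\varphi$ on $A$, with $\|\varphi\|\leq3$, such that
$$\delta_N(Tz)\leq\varphi(|z|+|z^\ast|)\quad\text{for all } z\in B_A.$$
\end{prop}

\begin{proof}
Choose $u_n\in B_A$ and $y_n^\ast\in B_{Y^\ast}$ with $y_n^\ast(Tu_n)\to1$, and represent $\lambda_n=y_n^\ast\circ T$ by vectors $\xi_n,\eta_n$ as in \eqref{vector}. Both $\|u_n\xi_n-\eta_n\|^2$ and $\|u_n^\ast\eta_n-\xi_n\|^2$ are at most $2-2\lambda_n(u_n)$, so they tend to $0$. Let $\varphi$ be a weak$^\ast$ cluster point of the functionals $\varphi_n(a)=\frac32(\langle a\xi_n,\xi_n\rangle+\langle a\eta_n,\eta_n\rangle)$.

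Given $z\in B_A$, consider the following elements of $A$:
$$a=1-(1-|z|)^{1/2},\qquad b=1-(1-|z^\ast|)^{1/2},\qquad x_n=(1-b)u_n(1-a).$$
Notice that $0\leq a\leq|z|$ and $0\leq b\leq|z^\ast|$. We check that $\|x_n\pm z\|\leq1$. For unit vectors $\xi,\eta\in H$ put $s=\langle|z|\xi,\xi\rangle$ and $t=\langle|z^\ast|\eta,\eta\rangle$. By polar decomposition, $z=|z^\ast|^{1/2}v|z|^{1/2}$ for a partial isometry $v$, so
$$|\langle(x_n\pm z)\xi,\eta\rangle|\leq\sqrt{(1-s)(1-t)}+\sqrt{st}\leq1.$$
It follows that $N(Tx_n\pm Tz)\leq1$, and therefore
\begin{align*}
\delta_N(Tz)&\leq1-\lambda_n(x_n)\\
&=1-\lambda_n(u_n)+\re\langle a\xi_n,u_n^\ast\eta_n\rangle+\re\langle u_n\xi_n,b\eta_n\rangle-\re\langle u_na\xi_n,b\eta_n\rangle\\
&\leq\langle a\xi_n,\xi_n\rangle+\langle b\eta_n,\eta_n\rangle+\tfrac12\big(\|a\xi_n\|^2+\|b\eta_n\|^2\big)+o(1)\\
&\leq\varphi_n(|z|+|z^\ast|)+o(1).
\end{align*}
Passing to the cluster point gives the result.
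\end{proof}

For an equivalent norm $N$ on $C(K)$ whose supremum on $B_{C(K)}$ is $1$, the argument is even shorter. We have $x_n=u_n(1-|z|)$, the $\lambda_n$ are measures, and $1-\lambda_n(x_n)\leq\int|z|\,d|\lambda_n|+o(1)$. So a weak$^\ast$ cluster point $\mu$ of $(|\lambda_n|)$ is a probability measure with
$$\delta_N(z)\leq\int_K|z|\,d\mu\quad\text{whenever }\|z\|_\infty\leq1.$$
This is a quantitative form of the theorem of \cite{AT}. It is sharp, since equality holds for the supremum norm and constant functions.

\begin{proof}[Proof of Theorem~\ref{Linfty}]
Sufficiency follows from \eqref{transfer}. Conversely, let $N$ be an equivalent URED norm on $X$. Take a $C^\ast$-algebra $A$ and operators $J:X^{\ast\ast}\to A$ and $T:A\to(X^{\ast\ast},N^{\ast\ast})$ such that $TJ$ is the identity, rescaled so that $\|T\|=1$. Let $\varphi$ be given by Proposition~\ref{domination}. If $x\in X$ is nonzero and $z=Jx\in B_A$, then by Lemma~\ref{bidual}
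$$\varphi(|z|+|z^\ast|)\geq\delta_{N^{\ast\ast}}(x)\geq\delta_N(x/2)>0.$$
Since $A_\varphi$ is a $C^\ast$-subalgebra on whose positive elements $\varphi$ vanishes, $z\notin A_\varphi$. By homogeneity, $U_\varphi J$ is one-to-one on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $E=\ell_4(\omega_1)$, embedded isometrically in $C(L)$, where $L$ is $B_{E^\ast}$ with the weak$^\ast$ topology. The quotient $C(L)/E$ has density at most $\omega_1$, so its dual ball has weight at most $\omega_1$. By Parovi\v{c}enko's theorem \cite{Parovicenko}, every compact space of such weight is a continuous image of $\beta\mathbb{N}\setminus\mathbb{N}$. Hence $C(L)/E$ embeds isometrically into $\ell_\infty/c_0$, and there is an operator $S:C(L)\to\ell_\infty/c_0$ with $\|S\|\leq1$ and $\ker S=E$. Let $\pi:\ell_\infty\to\ell_\infty/c_0$ be the quotient map and define
$$X=\{(g,f)\in\ell_\infty\oplus_\infty C(L) : \pi g=Sf\}.$$

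The dual of $\ell_\infty\oplus_\infty C(L)$ is $\ell_1\oplus_1c_0^\perp\oplus_1C(L)^\ast$, where $c_0^\perp=(\ell_\infty/c_0)^\ast$. As $X$ is the kernel of the surjection $(g,f)\mapsto\pi g-Sf$, we have $X^\perp=\{(0,\nu,-S^\ast\nu) : \nu\in c_0^\perp\}$. This is the kernel of the contractive projection $(a,\nu,\mu)\mapsto(a,0,\mu+S^\ast\nu)$. Therefore $X^\ast$ is isometric to $\ell_1\oplus_1C(L)^\ast$, which is an $L_1$-space. In particular, Theorem~\ref{Linfty} applies to $X$.

We identify $E$ with the subspace $\{0\}\times E$ of $X$. There is no one-to-one operator $V$ from $E$ into a Hilbert space. Otherwise, for some $\varepsilon>0$, infinitely many vectors of the canonical basis would satisfy $\|Ve_\gamma\|\geq\varepsilon$. Taking $n$ of them and averaging $\|\sum\pm Ve_\gamma\|^2$ over the signs, we would get $\varepsilon n^{1/2}\leq\|V\|n^{1/4}$ for all $n$. So, by Theorem~\ref{Linfty}, $X$ has no equivalent URED norm.

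On the other hand, the operator $U:X\to\ell_2$ given by $U(g,f)=(2^{-n}g_n)_n$ has kernel $E$. It induces a one-to-one operator on $X/E$, so this quotient has an equivalent URED norm.

It remains to see that the norm $N(x)=(\|x\|^2+\|Ux\|^2)^{1/2}$ on $X$ has normal structure. Let $C$ be a bounded convex set of $N$-diameter $d>0$. If there are $x,y\in C$ with $Ux\neq Uy$, then \eqref{transfer}, which does not require $U$ to be one-to-one, gives
$$N\Big(w-\frac{x+y}{2}\Big)^2\leq d^2-\frac14\|Ux-Uy\|^2\quad\text{for all } w\in C.$$
Otherwise, $C$ is a translate of a subset of $E$. On $E$, the norm $N$ is the norm of $\ell_4(\omega_1)$, which is uniformly rotund and thus has normal structure.
\end{proof}

\end{document}
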